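\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Pareto Sums on a Staircase:\\ A Short Proof of the Convolution Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Pareto sum of two planar Pareto sets of size $n$ is the non-dominated part of their Minkowski sum. Funke, Hespe, Sanders, Storandt and Truschel proved that a $T(n)$-time algorithm for this problem yields an $\mathcal{O}(T(n))$-time algorithm for (min,+)-convolution. We prove this theorem from one observation: the inputs of the reduction and all their sums can be placed on a staircase, where a point is only dominated from its own step. This shows at once that the instance is valid, that it encodes the convolution, and how large its output is. We also give a short derivation of their $\mathcal{O}(n\log n+nk)$ upper bound for output size $k$.
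\end{abstract}

\section{Introduction}
Bi-criteria optimization algorithms often join two sets of partial solutions by adding their cost vectors in all possible ways and keeping the non-dominated results. This operation is called the Pareto sum. In (min,+)-convolution, one also forms all pairwise sums, but two sums compete only if their indices have the same total. Funke et al.~\cite{FHSST} showed that the second problem reduces to the first in linear time.

The task in such a reduction is to prevent sums with different index totals from dominating each other. In this article, we do so by keeping all points on a descending staircase with one step per index total. Figure~\ref{fig:example} shows an example.

\begin{figure}[ht]
\centering
\begin{tabular}{c|ccc}
$+$ & $(1,0)$ & $(14,-1)$ & $(22,-2)$\\ \hline
$(3,0)$   & $\mathbf{(4,0)}$   & $(17,-1)$          & $(25,-2)$\\
$(10,-1)$ & $\mathbf{(11,-1)}$ & $\mathbf{(24,-2)}$ & $\mathbf{(32,-3)}$\\
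$(25,-2)$ & $(26,-2)$          & $(39,-3)$          & $\mathbf{(47,-4)}$
\end{tabular}
\caption{The reduction for the arrays $(3,0,5)$ and $(1,4,2)$. All points satisfy $y=-\lfloor x/10\rfloor$. The Pareto sum (bold) takes the leftmost sum on each step. The last digits of its $x$-coordinates spell the convolution $(4,1,4,2,7)$.}
\label{fig:example}
\end{figure}

\section{Related Work}
The reduction is Theorem~1 of Funke et al.~\cite{FHSST}. Their proof fixes an optimal sum for each index total. It then excludes domination by sums of smaller total through a chain of inequalities. Two points are left implicit: that the constructed inputs are Pareto sets, and that the array entries are non-negative.

Gokaj, Künnemann, Storandt and Truschel~\cite{GKST26} adapt the reduction to strictly decreasing arrays, using that the convolution of such arrays decreases as well. Arbitrary arrays can be made monotone by adding a linear function, as done by Cygan et al.~\cite{CMWW}. Together, this gives a second proof in three stages: make the inputs decrease, show that the output decreases, and identify the output with the Pareto sum.

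A longer route leads through 3-SUM, to which (min,+)-convolution reduces~\cite{CMWW}. Gokaj and Künnemann~\cite{GK} proved that Pareto sum is 3-SUM-hard for linear output size, and Gokaj et al.~\cite{GKST25} proved that it is equivalent over the integers to an unbalanced variant of 3-SUM.

Recently, Alman and Vassilevska Williams~\cite{AV} refuted both the 3-SUM and the (min,+)-convolution hypothesis. These reductions are therefore no longer evidence that quadratic time is needed. They remain valid as relations between the problems, and this is the form in which Funke et al.\ state their theorem.

\section{Contribution}
\begin{itemize}
\item We prove the theorem of Funke et al.\ for arbitrary real or integer arrays, without using any earlier result. Our point sets agree with theirs up to translating, swapping the axes and reversing the arrays. What we contribute is the correctness argument, which rests on the single identity $y=-\lfloor x/U\rfloor$. It needs no chain of estimates, no monotonicity property of the convolution, and no separate check of the inputs.
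\item The same argument applies to index sets with gaps, so the output size $k$ can be prescribed. This covers the regime $k\ge 2n$, for which the lower bound is announced in~\cite{FHSST}. The unpadded instances have $k=2n-1$.
\item We derive the $\mathcal{O}(n\log n+nk)$ upper bound of~\cite{FHSST} from two classical techniques. This part is independent of the reduction.
\end{itemize}

\section{Formal Definitions}
We write $p.x$ and $p.y$ for the coordinates of a point $p\in\mathbb{R}^2$. Arithmetic operations and comparisons take constant time.

\begin{definition}[Domination, Pareto set]
A point $p$ dominates a different point $q$ if $p.x\le q.x$ and $p.y\le q.y$. A Pareto set is a set of points none of which dominates another.
\end{definition}

\begin{definition}[Pareto sum]
For Pareto sets $A,B$ of size $n$, let $M:=\{p+q : p\in A,\ q\in B\}$. Their Pareto sum $C$ consists of the points of $M$ that no point of $M$ dominates. We set $k:=|C|$.
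\end{definition}

\begin{definition}[(min,+)-convolution]
Given arrays $a[0..n-1]$ and $b[0..n-1]$, let $c[s]:=\min\{a[i]+b[j] : i+j=s\}$ for $0\le s\le 2n-2$. The (min,+)-convolution problem asks for $c[0..n-1]$.
\end{definition}

\section{Conditional Lower Bound}
For $U>0$, we call the graph of $y=-\lfloor x/U\rfloor$ a \emph{staircase} and its horizontal pieces \emph{steps}.

\begin{theorem}[Funke et al.~\cite{FHSST}]\label{thm:main}
An algorithm that computes Pareto sums in time $T(n)$ yields an algorithm for (min,+)-convolution that runs in time $\mathcal{O}(T(n))$.
\end{theorem}

\begin{proof}
Adding a constant to all entries adds twice that constant to $c$, so we may assume that no entry is negative. Let $U:=\max a+\max b+1$ and
\[
A:=\{(iU+a[i],\,-i) : 0\le i<n\},\qquad B:=\{(jU+b[j],\,-j) : 0\le j<n\}.
\]
Then $M$ consists of the points $(sU+a[i]+b[j],\,-s)$ with $s=i+j$. Since $a[i]$, $b[j]$ and $a[i]+b[j]$ lie in $[0,U)$, all points of $A$, $B$ and $M$ are on the staircase $y=-\lfloor x/U\rfloor$.

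On the staircase, $p.x\le q.x$ forces $p.y\ge q.y$. So $p$ dominates $q$ exactly if $p$ is left of $q$ on the same step. Hence $A$ and $B$, with at most one point per step, are Pareto sets, and $C$ consists of the leftmost point of $M$ on each occupied step:
\[
C=\{(sU+c[s],\,-s) : 0\le s\le 2n-2\}.
\]
Building $A,B$ and reading $c$ off $C$ takes time $\mathcal{O}(n)$, and $T(n)\ge|C|\ge n$.
\end{proof}

The floor function appears only in the analysis. A point $(x,y)\in C$ is decoded as $c[-y]=x+yU$, which gives all $2n-1$ entries of $c$. The sets $A,B$ are produced in sorted order. Integer entries of absolute value at most $W\ge 1$ lead to integer coordinates of absolute value $\mathcal{O}(nW)$, so the theorem also holds on the word RAM.

The proof does not need the indices to be consecutive. If $a$ and $b$ are indexed by finite sets $I,J$ of integers, then $C$ has exactly one point for each element of $I+J$. This lets us choose the output size.

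\begin{corollary}\label{cor:size}
Let $m:=2n$, and let $k$ be an integer with $2m-1\le k\le m^2/2$. Then (min,+)-convolution of length $n$ reduces in time $\mathcal{O}(n+k)$ to one Pareto sum instance with input size $m$ and output size exactly $k$.
\end{corollary}

\begin{proof}
After making the entries non-negative, extend $b$ by zeros to the index set $J=\{0,\dots,m-1\}$. Extend $a$ by zeros to an index set $I$ by appending $n$ indices, each exceeding the previous one by a gap from $\{1,\dots,m\}$. All new indices are at least $n$, so $c[0..n-1]$ is unchanged. As no gap exceeds $m$, we have $I+J=\{0,\dots,\max I+m-1\}$. By the choice of the gaps, $|C|=\max I+m$ can be any integer from $2m-1$ to $nm+3n-1\ge m^2/2$.
\end{proof}

In particular, a running time of $\mathcal{O}(n^{2-\delta})$ with $0<\delta\le 1$ for Pareto sum carries over to (min,+)-convolution even if it is only achieved on instances whose output size is twice their input size.

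\section{An Algorithm for Pareto Sum Computation}
We now turn to the upper bound. Algorithm~\ref{alg:sweep} is a reduced form of the Successive Sweep Search of~\cite{FHSST}. The analysis there treats four-sided query rectangles, but a single horizontal bound suffices. The outer loop is then the $\varepsilon$-constraint method~\cite{HLW}, and the inner loop is saddleback search~\cite{Gries}. That a lexicographic minimum of such a region needs no dominance test is also used in~\cite{GMT}.

Let $A_1,\dots,A_n$ and $B_1,\dots,B_n$ be sorted by $x$-coordinate, and let $M_{ij}:=A_i+B_j$ be evaluated on demand. Increasing $i$ or $j$ strictly increases $M_{ij}.x$ and strictly decreases $M_{ij}.y$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Sweep with one bound}\label{alg:sweep}
$h\leftarrow\infty$\;
\Repeat{$h=\infty$}{
  $p\leftarrow(\infty,\infty)$, \ $i\leftarrow n$, \ $j\leftarrow 1$\;
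  \While{$i\ge 1$ \textbf{and} $j\le n$}{
    \lIf{$M_{ij}.y<h$}{$p\leftarrow\min_{\mathrm{lex}}(p,M_{ij})$, \ $i\leftarrow i-1$}
    \lElse{$j\leftarrow j+1$}
  }
  \lIf{$p\ne(\infty,\infty)$}{report $p$}
  $h\leftarrow p.y$\;
}
\end{algorithm}

\begin{theorem}[Funke et al.~\cite{FHSST}]\label{thm:upper}
The Pareto sum can be computed in time $\mathcal{O}(n\log n+nk)$ with $\mathcal{O}(n)$ space in addition to the output.
\end{theorem}

\begin{proof}
Call a point of $M$ \emph{low} if its $y$-coordinate is less than $h$. We claim that the inner loop finds the lexicographically smallest low point, if there is one. Regard the rows after $i$ and the columns before $j$ as deleted. If $M_{ij}$ is low, it is compared with $p$ and row $i$ is deleted. The other remaining entries of that row have larger $x$-coordinates, so none of them is the smallest low point. If $M_{ij}$ is not low, then neither is any remaining entry of column $j$, and that column is deleted. After at most $2n$ iterations no entry remains, so the smallest low point has been compared with $p$. Only low points are assigned to $p$, and the claim follows.

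A point dominating the reported point $p$ would be low and lexicographically smaller, so $p\in C$. Every other low point $q$ with $q.y\ge p.y$ is dominated by $p$. Thus, when $h$ drops to $p.y$, the only point of $C$ that ceases to be low is $p$. All points are low at the start, and the algorithm stops once none is. It therefore reports each point of $C$ once, in $k+1$ rounds of $\mathcal{O}(n)$ time each. Sorting adds $\mathcal{O}(n\log n)$ time, and only $A$, $B$ and a constant number of variables are stored.
\end{proof}

\section{Conclusions and Future Work}
On a staircase, non-dominance filtering amounts to taking one minimum per step, and addition without carry stays on the staircase. These two facts make up the whole reduction from (min,+)-convolution to Pareto sum.

The method cannot produce output sizes below $2n-1$, since $|I+J|\ge 2n-1$ for any two sets of $n$ integers. It would be interesting to find an equally short argument for sublinear output sizes, where the known hardness result~\cite{GKST25} is based on 3-SUM.

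\end{document}
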